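\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathsf{M}}
\newcommand{\nn}{\mathsf{N}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Approximation of manifold-valued maps at selected scales]{On the approximation of manifold-valued maps by convolution at selected scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

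\begin{abstract}
We give a short proof of the theorem of Antonini, De Filippis and Pacchiano Camacho on the density of smooth maps between compact manifolds in the Musielak-Orlicz Sobolev space $W^{1,\vp}$, under a weaker integral condition on $\vp$. Along a suitable sequence of scales, ordinary mollifications stay uniformly close to the target, and it is enough to project them. Their density theorem for $k$-connected targets follows from the same convergence lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The purpose of this note is to show that convolution followed by projection suffices to approximate manifold-valued maps in nonhomogeneous Sobolev spaces slightly larger than the critical one. Throughout,
\begin{gather}
\mm \text{ is a smooth compact Riemannian $m$-manifold, possibly with boundary},\label{M}\\
\nn\subset\R^\nu \text{ is a smooth compact submanifold without boundary}.\label{N}
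\end{gather}
Schoen \& Uhlenbeck \cite{SU} proved that $C^\infty(\mm,\nn)$ is dense in $W^{1,m}(\mm,\nn)$. A map in this space has vanishing mean oscillation, so its mollifications approach $\nn$ uniformly and can be projected onto it; see also Brezis \& Nirenberg \cite{BN}. In $W^{1,p}$ with $p<m$, density depends on topology, as shown by Bethuel \cite{Be} and Hang \& Lin \cite{HL}.

Orlicz spaces slightly larger than $W^{1,m}$ have so far been treated by other means. Haj\l asz, Iwaniec, Mal\'y \& Onninen \cite{HIMO} proved density by constructing webs of spheres on which the map oscillates little, and truncating it in each mesh. Carozza \& Cianchi \cite{CC} extended this method through Orlicz-Sobolev inequalities on spheres. Goldstein \& Haj\l asz \cite[Section 4]{GH} gave a much shorter proof in the setting of \cite{HIMO}. They restrict the map to a sublevel set of the maximal function of its gradient, take a Lipschitz extension and project it, and then mollify and project again.

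\medskip
\noindent Recently, Antonini, De Filippis \& Pacchiano Camacho \cite{ADP} carried the method of webs over to integrands depending on the point. We work under their structural assumptions on $\vp:\mm\times[0,\infty)\to[0,\infty)$. First,
\begin{equation}\label{h1}
\vp(\cdot,t)\text{ is measurable},\qquad \vp(x,\cdot)\text{ is convex and vanishes exactly at }0.
\end{equation}
Next, there are $\beta,\gamma>1$ and $L\ge1$ such that, for all $x\in\mm$, $t\geq0$ and $\lambda\ge1$,
\begin{equation}\label{h2}
L^{-1}\lambda^\beta\vp(x,t)\le\vp(x,\lambda t)\le L\lambda^\gamma\vp(x,t),\qquad L^{-1}\le\vp(x,1)\le L.
\end{equation}
Finally, for each $d>1$ there is $c_d$ such that, whenever $x,y$ lie in a ball of radius $r<1/2$,
\begin{equation}\label{h3}
\vp(x,t)\le c_d\,(\vp(y,t)+1)\qquad\text{for }0\le t\le d\,r^{-\min\{1,m/\beta\}}.
\end{equation}
The model is the double phase integrand $t^p+a(x)t^q$, with $0\le a\in C^{0,\alpha}$ and $1<p<q\le p+\alpha\max\{1,p/m\}$. We set
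\[
\vp^-(t):=\inf_{x\in\mm}\vp(x,t).
\]
The following statement contains the main result of \cite{ADP}, namely \cite[Theorem 1.1]{ADP}.

\begin{theorem}\label{t1}
Let $\mm$, $\nn$ and $\vp$ satisfy \eqref{M}--\eqref{h3}. If
\begin{equation}\label{div}
\int^\infty\frac{\vp^-(t)}{t^{m+1}}\dd t=\infty,
\end{equation}
then $C^\infty(\mm,\nn)$ is dense in $W^{1,\vp}(\mm,\nn)$. In particular, density holds if $m\ge3$ and
\begin{equation}\label{cc}
\int^\infty\Big(\frac{t}{\vp^-(t)}\Big)^{\frac2{m-2}}\bigg(\int_t^\infty\Big(\frac{s}{\vp^-(s)}\Big)^{\frac1{m-2}}\dd s\bigg)^{-m}\dd t=\infty.
\end{equation}
\end{theorem}

\noindent The hypothesis in \cite{ADP} is \eqref{div} for $m=2$ and \eqref{cc} for $m\ge3$. Condition \eqref{div} is the divergence condition of \cite{HIMO}, and for $m\geq 3$ it is strictly weaker than \eqref{cc}; see Section \ref{s4}.

The proof rests on one observation. The argument of Schoen \& Uhlenbeck does not need the mean oscillation to be small at all small scales: a sequence of scales is enough, provided that each of them works at every point. Splitting $|Du|$ at height $t$ gives, for $r=\delta/t$,
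\[
\sup_{x\in\mm}\ r\fint_{B_r(x)}|Du|\dd y\le\delta+c\,\delta^{1-m}\,t^{m-1}\int_{\{|Du|>t\}}|Du|\dd y,
\]
and \eqref{div} forces the last term to vanish along a sequence $t\to\infty$. The approximating maps are then the projections of the mollifications of $u$ itself. We need no webs, inequalities on spheres, conjugate functions or uniform convexity, which enter the proof in \cite{ADP}. Nor do we need the maximal function and the Lipschitz extension of \cite{GH}. Density for maps into $\R^\nu$, which is quoted in \cite{ADP}, is proved here as well. Apart from basic facts on convolution, the tools are the Poincar\'e inequality and the theorems of Fubini and Vitali.

\medskip
\noindent Once mollifications are known to converge, the second density result of \cite{ADP}, Theorem 1.2 there, also has a short proof. Recall that $\nn$ is $k$-connected if $\pi_0(\nn),\dots,\pi_k(\nn)$ are trivial.

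\begin{theorem}\label{t2}
Let $\mm$, $\nn$ and $\vp$ satisfy \eqref{M}--\eqref{h3}, and let $\nn$ be $k$-connected. Then $C^\infty(\mm,\nn)$ is dense in $W^{1,\vp}(\mm,\nn)$ if $\gamma<k+1$, and sequentially weakly dense if $\gamma=k+1$.
\end{theorem}

\begin{remark}
Several ingredients come from earlier work. The tail estimate \eqref{tail} is the version with exponent one of \cite[Proposition 4.7]{HIMO}. Its proof by Fubini's theorem, and the splitting of the gradient on a ball, appear in \cite[Section 4]{GH}, where the splitting serves to control oscillations on spheres. Our point is that they apply directly to the mollifications. Lemma \ref{conv} follows the usual scheme for mollifying bounded functions in Musielak-Orlicz spaces, for which we refer to Bul\'i\v cek, Gwiazda \& Skrzeczkowski \cite{BGS}. The strategy for Theorem \ref{t2} is that of Haj\l asz \cite{H}, in the smooth form due to Bousquet, Ponce \& Van Schaftingen \cite{BPV}, with an averaging over translations as in Hardt \& Lin \cite{HaL}. We only replace the retractions onto the skeleta of a triangulation by a formula that rounds coordinates.
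\end{remark}

\noindent Strong density rules out a Lavrentiev gap at each single map.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{t1}, or those of Theorem \ref{t2} with $\gamma<k+1$, every $u\in W^{1,\vp}(\mm,\nn)$ is the limit in $W^{1,\vp}$ of maps $v_\ell\in C^\infty(\mm,\nn)$ such that
\[
\int_\mm\vp(x,|Dv_\ell|)\dd x\to\int_\mm\vp(x,|Du|)\dd x.
\]
\end{corollary}

\noindent Some restriction such as \eqref{h3} is needed, by the counterexamples of \cite{BDS} and \cite[Theorem 1.4]{ADP}, which we do not revisit. For scalar functions and $\beta>m$, H\"ast\"o \& Ok \cite{HO} have recently weakened \eqref{h3}; we do not pursue that direction either.

\medskip
\noindent Section \ref{s2} fixes the setting and proves the auxiliary lemmas. The theorems and the corollary are deduced in Section \ref{s3}, and Section \ref{s4} discusses condition \eqref{div} through two examples.

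\section{Preliminaries}\label{s2}

\noindent We first record elementary facts about $\mm$ and $\vp$. Lemmas \ref{moll}--\ref{scales} then contain the proof of density under \eqref{div}. Subsection \ref{s25} is used only for Theorem \ref{t2}.

\subsection{Notation}
Integrals over $\mm$ refer to the Riemannian measure, $|E|$ is the measure of $E$, and $\fint$ denotes an average. The ball $B_r(x)\subset\mm$ is taken with respect to the Riemannian distance. Constants $c$ may depend on $\mm$, $\nn$, $\vp$ and the given map $u$, but never on points or on the parameters $r,t,\delta,\eps,a$. We write $\Pi$ for the nearest point projection onto $\nn$, which is smooth in a neighborhood of $\nn$.

There are $r_0\in(0,1/2)$ and $\kappa\ge1$ such that, for $x\in\mm$, $0<r\le r_0$ and $u\in W^{1,1}(\mm,\R^\nu)$,
\begin{gather}
c^{-1}r^m\le|B_r(x)|\le c\,r^m,\label{vol}\\
\fint_{B_{r/\kappa}(x)}\fint_{B_{r/\kappa}(x)}|u(y)-u(z)|\dd y\dd z\le c\,r\,g_r(x),\qquad\text{where } g_r(x):=\fint_{B_r(x)}|Du|\dd y.\label{poi}
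\end{gather}
Indeed, $\mm$ is covered by finitely many bi-Lipschitz charts with values in a closed half-space. In one of them, a Euclidean ball intersected with the half-space lies between $B_{r/\kappa}(x)$ and $B_r(x)$, and \eqref{poi} is the Poincar\'e inequality on this convex set.

\subsection{Properties of Young functions}
By \eqref{h1}, the function $t\mapsto\vp(x,t)/t$ is nondecreasing. Together with \eqref{h2}, this gives
\begin{equation}\label{growth}
\vp(x,t)\le Lt\quad\text{for }t\le1,\qquad \vp(x,t)\ge L^{-2}t^\beta\quad\text{for }t\ge1,
\end{equation}
and
\begin{equation}\label{sub}
\vp(x,\lambda(s+t))\le c\,\lambda^\gamma\big(\vp(x,s)+\vp(x,t)\big)\qquad\text{for }s,t\ge0,\ \lambda\ge1.
\end{equation}

\begin{lemma}\label{compare}
For $m\ge3$, condition \eqref{cc} implies \eqref{div}.
\end{lemma}

\begin{proof}
Let $f(t):=(t/\vp^-(t))^{1/(m-2)}$. By \eqref{h2} we have $f\ge f(t)/c$ on $[t,2t]$, so $\int_t^\infty f\dd s\ge tf(t)/c$. The integrand in \eqref{cc} is therefore at most $c\,t^{-m}f(t)^{2-m}=c\,\vp^-(t)/t^{m+1}$.
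\end{proof}

\subsection{Musielak-Orlicz spaces}
The space $L^\vp$ consists of the measurable $w$ with $\int_\mm\vp(x,|w|)\dd x<\infty$, and carries the norm
\[
\|w\|_{L^\vp}:=\inf\Big\{\lambda>0:\int_\mm\vp(x,|w|/\lambda)\dd x\le1\Big\}.
\]
By \eqref{h2}, a sequence $w_\ell$ tends to zero, or is bounded, in $L^\vp$ exactly when the integrals $\int_\mm\vp(x,|w_\ell|)\dd x$ tend to zero, or are bounded. The space $W^{1,\vp}(\mm,\R^\nu)$ consists of the $u\in W^{1,1}(\mm,\R^\nu)$ with $|Du|\in L^\vp$, normed by $\|u\|_{L^1}+\|Du\|_{L^\vp}$. Its elements with values in $\nn$ almost everywhere form $W^{1,\vp}(\mm,\nn)$.

\subsection{Convolution and the choice of scales}
Fix $u\in W^{1,\vp}(\mm,\nn)$, and let $g_r$ be as in \eqref{poi}. We begin with the standard mollification in charts. A one-sided kernel takes care of the boundary.

\begin{lemma}\label{moll}
There are uniformly bounded maps $u_r\in C^\infty(\mm,\R^\nu)$, $0<r\le r_0$, such that $u_r\to u$ in $W^{1,1}$ as $r\to0$ and, for every $x\in\mm$,
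\begin{align}
|Du_r(x)|&\le c+c\min\{r^{-1},g_r(x)\},\label{grad}\\
\dist(u_r(x),\nn)&\le c\,r\,g_r(x).\label{near}
\end{align}
\end{lemma}

\begin{proof}
Take a finite atlas of smooth bi-Lipschitz charts $\psi_j$ with values in $\{z\in\R^m:z_m\ge0\}$, and a subordinate smooth partition of unity $\chi_j$. Let $\omega\in C_c^\infty(\{z_m>0\})$ be nonnegative with integral one. Choose its support so close to the origin that $\psi_j^{-1}(\psi_j(x)+rz)$ is defined and belongs to $B_{r/\kappa}(x)$ whenever $x\in\supp\chi_j$, $z\in\supp\omega$ and $r\le r_0$. Set
\[
u_r:=\sum_j\chi_ju_{j,r},\qquad u_{j,r}(x):=\int_{\R^m}\omega(z)\,u\big(\psi_j^{-1}(\psi_j(x)+rz)\big)\dd z.
\]
In the chart $\psi_j$, the map $u_{j,r}$ is a Euclidean convolution. Hence $u_r$ is smooth up to the boundary, $|u_r|\le\|u\|_{L^\infty}$, and $u_r\to u$ in $W^{1,1}$.

On $\supp\chi_j$ we get $|Du_{j,r}|\le c/r$ by differentiating the kernel, and $|Du_{j,r}|\le c\,g_r$ by differentiating $u$ and using \eqref{vol}. The terms containing $D\chi_j$ are bounded, so \eqref{grad} holds. Moreover, for almost every $z\in\mm$,
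\[
\dist(u_r(x),\nn)\le|u_r(x)-u(z)|\le c\fint_{B_{r/\kappa}(x)}|u(y)-u(z)|\dd y.
\]
Averaging over $z\in B_{r/\kappa}(x)$ and applying \eqref{poi}, we obtain \eqref{near}.
\end{proof}

\noindent The next lemma is the only place where \eqref{h3} is used.

\begin{lemma}\label{conv}
For every $F\in C^\infty(\R^\nu,\R^\nu)$, we have $F\circ u_r\to F\circ u$ in $W^{1,\vp}(\mm,\R^\nu)$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $f:=\vp(\cdot,|Du|)\in L^1(\mm)$. We claim that
\begin{equation}\label{jensen}
\vp(x,|Du_r(x)|)\le c+c\fint_{B_r(x)}f\dd y.
\end{equation}
Put $t:=\frac12\min\{r^{-1},g_r(x)\}$. By \eqref{grad} and \eqref{sub}, it is enough to bound $\vp(x,t)$, and we may suppose that $t\ge1$. Since $|Du|\in L^\beta$ by \eqref{growth}, H\"older's inequality gives $g_r(x)\le c\,r^{-m/\beta}$. Thus $t\le d\,r^{-\min\{1,m/\beta\}}$, with $d$ independent of $x$ and $r$. By \eqref{h3} and \eqref{growth}, we infer that $\vp(x,t)\le c\,\vp(y,t)$ for all $y\in B_r(x)$. Consequently,
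\[
\Big(\frac st-1\Big)\vp(x,t)\le c\,\vp(y,s)\qquad\text{for all }s\ge0,\ y\in B_r(x).
\]
Indeed, the left-hand side is nonpositive for $s\le t$, while $\frac st\vp(y,t)\le\vp(y,s)$ for $s>t$. Take $s=|Du(y)|$ and average over $B_r(x)$. As $g_r(x)/t\ge2$, this yields $\vp(x,t)\le c\fint_{B_r(x)}f\dd y$, and \eqref{jensen} follows.

By \eqref{vol} and Fubini's theorem, for every measurable $E\subset\mm$ and every $\Lambda>0$,
\[
\int_E\fint_{B_r(x)}f\dd y\dd x\le\Lambda|E|+c\int_{\{f>\Lambda\}}f\dd y.
\]
So the functions $\vp(\cdot,|Du_r|)$ are equi-integrable. Since $DF$ is bounded on the ranges of $u$ and $u_r$, uniformly in $r$, \eqref{sub} shows that the functions
\[
\vp\big(\cdot,|DF(u_r)Du_r-DF(u)Du|\big)
\]
are equi-integrable too. They tend to zero in measure, by \eqref{growth} and because $u_r\to u$ in $W^{1,1}$. By Vitali's theorem they tend to zero in $L^1$. Finally, $F\circ u_r\to F\circ u$ in $L^1$, as $F$ is locally Lipschitz.
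\end{proof}

\noindent We now select the scales.

\begin{lemma}\label{scales}
If \eqref{div} holds, then $\displaystyle\liminf_{r\to0}\ \sup_{x\in\mm}\,r\,g_r(x)=0$.
\end{lemma}

\begin{proof}
Let $T(t):=\int_{\{|Du|>t\}}|Du|\dd x$. By \eqref{h2}, $\vp^-(t)\le L(t/s)^\beta\vp(x,s)$ for $0<t\le s$ and $x\in\mm$. Hence, by Fubini's theorem,
\[
\int_0^\infty\frac{\vp^-(t)}{t^{m+1}}\;t^{m-1}T(t)\dd t=\int_\mm|Du|\int_0^{|Du|}\frac{\vp^-(t)}{t^2}\dd t\dd x\le\frac{L}{\beta-1}\int_\mm\vp(x,|Du|)\dd x<\infty.
\]
In view of \eqref{div}, this forces
\begin{equation}\label{tail}
\liminf_{t\to\infty}\,t^{m-1}T(t)=0.
\end{equation}
Splitting $|Du|$ at height $t$ and using \eqref{vol}, we have $g_r(x)\le t+c\,r^{-m}T(t)$. For fixed $\delta>0$ and $r=\delta/t$, this reads
\[
\sup_{x\in\mm}\,r\,g_r(x)\le\delta+c\,\delta^{1-m}\,t^{m-1}T(t).
\]
By \eqref{tail}, the lower limit in the statement is at most $\delta$, and $\delta$ is arbitrary.
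\end{proof}

\subsection{Almost retractions}\label{s25}
Here we use two textbook facts. A continuous map from a finite cell complex of dimension at most $k$ into a $k$-connected space is homotopic to a constant. If a continuous map between manifolds without boundary agrees on a closed set with a map that is smooth near that set, then there is a smooth map between the same manifolds with the same values on that set (Whitney's approximation theorem, \cite[Theorem 6.26]{Lee}).

\begin{lemma}\label{retr}
Let $\nn$ be $k$-connected and $0<\eps<1/4$. There are maps $\eta_a\in C^\infty(\R^\nu,\nn)$ and sets $S_a\subset\nn$, indexed by $a\in[0,1]^\nu$, such that $\{(a,y):y\in S_a\}$ is a Borel set and, for all $y\in\nn$,
\begin{equation}\label{eta}
|D\eta_a(y)|\le\frac c\eps,\qquad \eta_a(y)=y\ \text{ if }y\notin S_a,\qquad |\{a:y\in S_a\}|\le c\,\eps^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
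After a dilation of $\R^\nu$, we may assume that $\Pi$ is smooth near $V:=\{\dist(\cdot,\nn)\le4\sqrt\nu\}$. Let $K$ be the union of those faces of the unit cubical grid with vertices $\Z^\nu$ which have dimension at most $k$ and are contained in $V$. Consider the closed set
\[
Z:=(V\times[0,1])\cup(K\times[1,2])\cup(\R^\nu\times[2,\infty)).
\]
Since $\Pi|_K$ is homotopic to a constant, there is a continuous map $Z\to\nn$ equal to $\Pi(y)$ on the first piece, to the homotopy on the second, and to the constant on the third. By Tietze's theorem and composition with $\Pi$, it extends to an open set $W\supset Z$. Whitney's theorem then gives a smooth $G:W\to\nn$ with $G(y,0)=y$ for $y\in\nn$.

Fix smooth functions $\xi:\R^\nu\to[0,1]$ and $\sigma:\R\to[0,1]$ such that $\xi=0$ on $\nn$, $\xi=1$ where $\dist(\cdot,\nn)\ge1$, $\sigma(0)=0$, and $\sigma=1$ on $[1,\infty)$. Nothing so far depends on $\eps$ or $a$. Let $J_\eps$ be the open $\eps$-neighborhood of $\Z+\frac12$ in $\R$. Take a smooth nondecreasing $h:\R\to\R$ that equals the nearest integer outside $J_\eps$, and a smooth $b$ with $\mathbf 1_{J_\eps}\le b\le\mathbf 1_{J_{2\eps}}$, such that $|h'|+|b'|\le c/\eps$. Define
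\begin{gather*}
H(y):=\big(h(y_i-a_i)\big)_{i=1}^\nu,\qquad \zeta(y):=2\xi(y)+2\sum_{\substack{I\subset\{1,\dots,\nu\}\\ \#I=k+1}}\ \prod_{i\in I}b(y_i-a_i),\\
\Phi(y):=\big(y+\sigma(\zeta(y))(H(y)-y),\ \zeta(y)\big).
\end{gather*}
Note that $|H(y)-y|\le2\sqrt\nu$. We check that $\Phi(y)\in Z$ for every $y\in\R^\nu$. This is clear if $\zeta(y)\ge2$. If $\zeta(y)<2$, then $\dist(y,\nn)<1$ and at most $k$ of the numbers $y_i-a_i$ belong to $J_\eps$. So the segment from $y$ to $H(y)$ lies in $V$, and at most $k$ coordinates of $H(y)$ are not integers, whence $H(y)\in K$. The first fact settles the case $\zeta(y)\le1$, and the second the case $1<\zeta(y)<2$.

Set $\eta_a:=G\circ\Phi$ and $S_a:=\{y\in\nn:\zeta(y)>0\}$. On $\nn$ we have $|D\Phi|\le c/\eps$, and $\Phi(\nn)$ is contained in the fixed compact set $Z\cap(V\times[0,c])$. This proves the first assertion in \eqref{eta}. For $y\in\nn\setminus S_a$ we have $\Phi(y)=(y,0)$, which proves the second. If $y\in S_a$, then $y_i-a_i\in J_{2\eps}$ for at least $k+1$ indices $i$. For fixed $y$, the set of such $a$ has measure at most $\binom{\nu}{k+1}(4\eps)^{k+1}$.
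\end{proof}

\section{Density results and absence of the Lavrentiev gap}\label{s3}

\noindent Both theorems follow by applying Lemma \ref{conv} with a suitable $F$. In what follows, $u\in W^{1,\vp}(\mm,\nn)$ is given and $u_r$ are the maps of Lemma \ref{moll}.

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{compare}, we may assume \eqref{div}. Let $F\in C^\infty(\R^\nu,\R^\nu)$ coincide with $\Pi$ near $\nn$. By Lemma \ref{scales} and \eqref{near}, there are radii $r_\ell\to0$ such that $\dist(u_{r_\ell},\nn)\to0$ uniformly on $\mm$. Therefore $F\circ u_{r_\ell}\in C^\infty(\mm,\nn)$ for large $\ell$. By Lemma \ref{conv}, these maps converge to $F\circ u=u$ in $W^{1,\vp}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\eps\in(0,1/4)$, and let $\eta_a$, $S_a$ be given by Lemma \ref{retr}. By \eqref{eta} and Fubini's theorem,
\[
\int_{[0,1]^\nu}\int_{u^{-1}(S_a)}\big(1+\vp(x,|Du|)\big)\dd x\dd a\le c\,\eps^{k+1}.
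\]
Choose $a$ for which the inner integral is at most $c\,\eps^{k+1}$. Outside $u^{-1}(S_a)$, the maps $\eta_a\circ u$ and $u$ agree almost everywhere, and so do their gradients. Hence $\|\eta_a\circ u-u\|_{L^1}\le c\,\eps^{k+1}$ and, by \eqref{eta} and \eqref{sub},
\[
\int_\mm\vp(x,|D(\eta_a\circ u)-Du|)\dd x\le c\,\eps^{-\gamma}\int_{u^{-1}(S_a)}\vp(x,|Du|)\dd x\le c\,\eps^{k+1-\gamma}.
\]
By Lemma \ref{conv} with $F=\eta_a$, we can choose $r$ so that $v_\eps:=\eta_a\circ u_r\in C^\infty(\mm,\nn)$ is within distance $\eps$ of $\eta_a\circ u$ in $W^{1,\vp}$.

Now let $\eps\to0$. If $\gamma<k+1$, then $v_\eps\to u$ in $W^{1,\vp}$. If $\gamma=k+1$, then $v_\eps\to u$ in $L^1$ and $Dv_\eps$ is bounded in $L^\vp$. Under \eqref{h1}--\eqref{h2} the space $L^\vp$ is reflexive \cite[Theorem 3.6.6]{HH}, and the only possible weak limit of $Dv_\eps$ is $Du$. Thus $v_\eps\rightharpoonup u$ in $W^{1,\vp}$.
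\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take smooth $\nn$-valued maps $v_\ell\to u$ in $W^{1,\vp}$, and pass to a subsequence with $Dv_\ell\to Du$ almost everywhere. By \eqref{sub}, $\vp(x,|Dv_\ell|)\le c\,\vp(x,|Dv_\ell-Du|)+c\,\vp(x,|Du|)$, so the energy densities are equi-integrable and Vitali's theorem applies.
\end{proof}

\section{Examples}\label{s4}

\noindent We close by comparing \eqref{div} with \eqref{cc} and recalling why it cannot be relaxed in general. In both examples $\vp(x,t)=A(t)$, so that \eqref{h3} is automatic.

\medskip
\noindent\emph{Condition \eqref{div} does not imply \eqref{cc}.} Let $m\ge3$. Given $1=t_0<t_1<\cdots$ with $t_{i+1}\geq 2t_i$, let $\theta$ be the continuous function that equals $t^{1/2}$ on $[0,1]$, and on $[t_i,t_{i+1}]$ is a constant multiple of $t^m$ for even $i$ and of $t^{1/2}$ for odd $i$. Since $1/2<m-2$, the $t_i$ can be chosen successively so that
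\[
\theta(t_i)\ge t_i^{m-1}\quad\text{for odd }i,\qquad \theta(t_i)\le t_i^{m-2}\quad\text{for even }i.
\]
The function $A(t):=\int_0^t\theta\dd s$ satisfies \eqref{h1}--\eqref{h2} with $\beta=3/2$ and $\gamma=m+1$, and $t\theta(t)/(m+1)\le A(t)\le t\theta(t)$. For odd $i$, the integral of $A(t)/t^{m+1}$ over $[t_i,2t_i]$ is bounded below by a positive constant, so \eqref{div} holds. For even $i$, the integral of $(s/A(s))^{1/(m-2)}$ over $[t_i/2,t_i]$ is at least $1/2$. Hence the inner integral in \eqref{cc} is infinite, and \eqref{cc} fails.

\medskip
\noindent\emph{Density can fail without \eqref{div}.} This is classical; see \cite{HIMO,SU}. Let $m\ge2$, let $\mm$ be the closed unit ball of $\R^m$ and $\nn$ its boundary sphere. Suppose that $A$ satisfies \eqref{h1}--\eqref{h2}, that $A(t)\ge t^{m-1}/c$ for $t\ge1$, and that the integral in \eqref{div} converges. Integration in polar coordinates shows that $x/|x|\in W^{1,A}(\mm,\nn)$. This map has degree one on every sphere around the origin, so it is not a limit of smooth $\nn$-valued maps in $W^{1,m-1}$. It is therefore not such a limit in $W^{1,A}$.

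\end{document}
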